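\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Toric residues and infinite fans]{Toric residue mirror theorem for infinite fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\addtocounter{section}{-1}

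\section{Introduction}

Batyrev and Materov \cite{BM1,BM2}, guided by computations of Morrison and Plesser \cite{MP}, conjectured that the Laurent coefficients of a toric residue are intersection numbers on spaces of quasimaps. Szenes and Vergne \cite{SV1} and Borisov \cite{Bo} settled the case of Calabi-Yau hypersurfaces. Karu \cite{K} settled the case of complete intersections (see also \cite{SV2}) by proving an expansion valid for any lattice polytope with a coherent triangulation. We extend Karu's theorem to infinite fans with a discrete group of symmetries. No Calabi-Yau condition is imposed, and we treat the higher residues as well.

The setting is as follows. Let $\Sigma$ be a simplicial fan with convex support $C$, on which a group $\Gamma$ of lattice automorphisms acts with finitely many orbits. Let $A$ be an invariant set of lattice points containing the generators of $\Sigma$. Consider
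\[ f=\sum_{v\in A}x_v,\qquad x_v=a_vt^v, \]
on the part $U$ of the torus where all $|x_v|<1$. If the coefficients are compatible with $\Gamma$ and close to the limit point defined by $\Sigma$, then $f$ is a holomorphic function on $U/\Gamma$. We attach a residue to it and prove (Theorem~\ref{thm-main}) that
\[ \Res_f\Big(\sum_{\gamma\in\Gamma}x^{\gamma p}\Big)=\sum_\beta a^\beta\int_{\Sigma_\beta}\chi^p\,\Phi_\beta \]
for every monomial $x^p$ whose exponent lies in the interior of $C$. Here $\beta$ runs over the relations among the elements of $A$, $\Sigma_\beta$ is the Morrison-Plesser fan, and $\Phi_\beta$ is the Morrison-Plesser class. The series converges absolutely. The residue of the Hessian of $f$ is the volume of $\Sigma/\Gamma$ (Theorem~\ref{thm-hess}).

Karu's theorem is the case where $\Gamma$ is trivial and $C$ is the cone over a polytope. For the cone over a periodic triangulation, $f$ is a theta function, and we get a residue mirror theorem for hypersurfaces in abelian and semiabelian varieties. In particular, the Morrison-Plesser numbers of a Delaunay triangulation of $\ZZ^d$ give the Fourier expansion of a meromorphic Siegel-Jacobi form of weight $-2$, and this form is the same for all such triangulations (Theorem~\ref{thm-jacobi}). The main theorem also applies to the projective simplicial fans of toroidal compactifications \cite{AMRT} and of cusp singularities \cite{Ts}. By the Cayley trick it extends to complete intersections of arbitrary nef divisors in all these cases (Theorem~\ref{thm-ci}).

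For finite fans much has been done since \cite{K}. The residue pairing is identified with the Poincar\'e pairing in \cite{FOOO} for compact toric manifolds. The same is done for higher residues in \cite{CCIT} for semiprojective toric stacks, and related series for GKZ systems appear in \cite{GM,BH}. Nonabelian quotients are treated in \cite{KOUY,O}. What is new here is the passage to infinite fans. Periodic fans occur as mirrors of hypersurfaces in abelian varieties in work on SYZ and homological mirror symmetry \cite{AAK,KL,HMS}, but we know of no earlier residue formula for them.

For an infinite fan the Gale dual space used in \cite{SV1,K} is infinite dimensional, and the partial derivatives of $f$ need not descend to $U/\Gamma$. We therefore work locally. A partition of unity on the moment polyhedron turns each Laurent coefficient of the residue into the integral of a compactly supported form. The Stanley-Reisner relations are read off from the supports of these forms, and the linear relations follow from Stokes' theorem. The idea of controlling the coefficients by these two kinds of relations goes back to \cite{Bo,K}. As in those papers, the invariants are those of quasimaps; we make no claim about Gromov-Witten invariants.

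{\em Notation.} Let $M\simeq\ZZ^n$, $n\geq1$, have dual lattice $N$ and pairing $(\nu,v)$. Points of $T=\Hom(M,\CC^*)$ are written $t=e^z$, $z=y+\sqrt{-1}\,\vartheta$, with coordinates taken in a basis of $N$. For $\nu\in N_\CC$ we have $\partial_\nu t^l=(\nu,l)t^l$. The group $\ZZ^A$ consists of the finitely supported functions on $A$, and $1_J$ is the indicator of $J\subset A$. For $m\in\ZZ^A$ we put $m^\pm=\max(\pm m,0)$, $\deg m=\sum m_v$ and $\mu(m)=\sum m_vv$. The group of relations is $\cR=\ker\mu$. A function is {\em moderate} if it is bounded by a polynomial in $|y|$.

\section{Fans with symmetry}

A {\em toroidal datum} consists of a simplicial fan $\Sigma$ in $M_\RR$, possibly infinite, with support $C$; a set $A$ of nonzero lattice points of $C$; a generator in $A$ for each ray; and a subgroup $\Gamma\subset GL(M)$ preserving all of these. We require:
\begin{itemize}
\item $C$ is convex, all maximal cones have dimension $n$, and $\Sigma$ is locally finite in the interior $C^\circ$ of $C$;
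\item $\Gamma$ has finitely many orbits on $\Sigma$ and on $A$.
\end{itemize}
The cone $C$ need not be closed or pointed, and a cone in $\partial C$ may be a face of infinitely many cones. A cone meeting $C^\circ$ is called {\em interior}. Its relative interior lies in $C^\circ$ and its star is finite.

Write $A_\delta$ for the set of generators of a cone $\delta$. The letter $\sigma$ always denotes a maximal cone, and $\Vol(\sigma)$ is the index in $M$ of the span of $A_\sigma$. Let $\{v_\sigma^*\}$ be the basis dual to $A_\sigma$, and let $\|w\|_\sigma=\sum_{v\in A_\sigma}|(v_\sigma^*,w)|$. Since there are finitely many orbits, we can fix an integer $B$ such that $\Vol(\sigma)\leq B$, and $\|w\|_\sigma\leq B$ whenever $w\in A$ lies in $\sigma$ or is a generator of a cone sharing a facet with $\sigma$.

A {\em coefficient system} is a family $a_v\in\CC^*$, $v\in A$, together with an action of $\Gamma$ on $T$ such that $\gamma\cdot t^l\in\CC^*t^{\gamma l}$ and the functions $x_v=a_vt^v$ satisfy $\gamma\cdot x_v=x_{\gamma v}$. Put
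\[ h_v=-\log|a_v|,\qquad u_v(y)=h_v-(y,v)=-\log|x_v|. \]
Let $y_\sigma\in N_\RR$ be the common zero of the $u_v$, $v\in A_\sigma$, and let $d_\sigma(w)=u_w(y_\sigma)$. For $R>0$ we call the system {\em $R$-deep} if
\[ d_\sigma(w)\geq R\quad\text{for all $\sigma$ and all } w\in A\setminus A_\sigma. \]

\begin{lemma}\label{lem-linear}
For an $R$-deep system and $w\in A\setminus A_\sigma$ we have $\|w\|_\sigma\leq 2B\,d_\sigma(w)/R$.
\end{lemma}

{\bf Proof.} If $w\notin\sigma$, some facet of $\sigma$ separates $w$ from $\sigma$. This facet is interior because $C$ is convex, so it lies in a second maximal cone $\sigma'$. Let $v'$ be the new generator and let $c\geq1/B$ be the coordinate of $w$ along $v'$ in the basis $A_{\sigma'}$. Then
\begin{equation}\label{eq-step}
d_\sigma(w)-d_{\sigma'}(w)=c\,d_\sigma(v')\geq cR,\qquad \|w\|_\sigma-\|w\|_{\sigma'}\leq cB.
\end{equation}
All the numbers $d_{\sigma'}(w)$ are nonnegative, so finitely many such steps lead to a cone containing $w$. Summing gives $\|w\|_\sigma\leq B+B\,d_\sigma(w)/R$, and $d_\sigma(w)\geq R$. \qed

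Deep systems exist when $\Sigma$ is coherent, meaning that there is a function $h$ on $A$ with all $h\circ\gamma-h$ linear and all $d_\sigma(w)$, $w\notin A_\sigma$, positive. Indeed, the equality in (\ref{eq-step}) and the finiteness of the number of orbits show that these numbers have a positive lower bound. So $a_v=e^{-\lambda h_v}$ is $R$-deep for large $\lambda$.

The moment polyhedron is $\Pi=\{y\mid u_v(y)\geq0\text{ for all }v\in A\}$. If $l\in\sigma$, the maximum of $(y,l)$ on $\Pi$ is attained at $y_\sigma$. Applying this to finitely many vectors surrounding a given $l\in C^\circ$, we find $c_1,c_2>0$ with
\begin{equation}\label{eq-decay}
(y,l)\leq c_1-c_2|y|,\qquad y\in\Pi.
\end{equation}

\begin{lemma}\label{lem-cover}
There is a constant $R_0=R_0(n,B)$ with the following property. For $R\geq R_0$ there are closed sets $W_\sigma\subset N_\RR$ whose interiors cover $\Pi$, and a smooth partition of unity $\rho_\sigma$ on $\Pi$ supported in them, both permuted by $\Gamma$, such that:
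\begin{enumerate}
\item[(i)] For each $k$ the series $\sum_{w\notin A_\sigma}(1+\|w\|_\sigma)^k|x_w|$ converges uniformly on $W_\sigma$, with a bound independent of $\sigma$. For $k=1$ its sum is at most $1/4$.
\item[(ii)] The number of $\sigma$ such that $W_\sigma$ meets the ball $|y|\leq D$ is bounded by a polynomial in $D$. So are the norms of their generators and dual bases, and each derivative of the $\rho_\sigma$ in this ball.
\item[(iii)] $W_\sigma$ contains the cube $\{y\mid |u_v(y)|\leq1\text{ for }v\in A_\sigma\}$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Define $V_\sigma$ and $W_\sigma$ by the inequalities
\[ u_w\geq\frac{d_\sigma(w)}{n+1},\qquad\text{respectively}\qquad u_w\geq\frac{d_\sigma(w)}{2n+2}, \]
for all $w\notin A_\sigma$. Take $R\geq4B(n+1)$. By Lemma~\ref{lem-linear}, $W_\sigma$ contains the $1$-neighborhood of $V_\sigma$ for the norm $\max_{v\in A_\sigma}|(y,v)|$. As $y_\sigma\in V_\sigma$, this gives (iii). Moreover
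\begin{equation}\label{eq-W}
u_w\geq\frac{R}{4B(n+1)}\|w\|_\sigma\quad\text{on }W_\sigma,\qquad w\notin A_\sigma.
\end{equation}
The coordinate vectors of the $w$ are distinct nonzero points of $(\frac1{B!}\ZZ)^n$, so (i) holds for large $R$.

Apply (\ref{eq-W}) to the generators of one fixed maximal cone; those that belong to $A_\sigma$ have norm $1$. We see that $|v_\sigma^*|=O(1+|y|)$ if $y\in W_\sigma$. The $v_\sigma^*$ lie in $\frac1{B!}N$, determine $\sigma$, and have determinant at least $1/B$ in absolute value. This proves the assertions of (ii) about cones. In particular the $W_\sigma$ form a locally finite family.

Next we show that the $V_\sigma$ cover $\Pi$. Let $\Pi'=\operatorname{conv}\{y_\sigma\}-C^\vee\subset\Pi$. By Carath\'eodory's theorem, each point of $\Pi'$ has an expression in which some $y_\sigma$ has weight at least $1/(n+1)$, and then it lies in $V_\sigma$. The union of the $V_\sigma$ is closed, so it suffices to see that $\Pi'$ is dense in $\Pi$. If not, there are $y\in\Pi$ and $l\in M_\RR$ with $(y,l)>\sup_{\Pi'}(\cdot,l)$. Then $l$ lies in the closure of $C$. After adding a small vector of $C^\circ$ we may assume that $l$ lies in some $\sigma$, and this contradicts $(y,l)\leq(y_\sigma,l)$.

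Finally, fix a bump function $\epsilon$ supported in $[-\frac12,\frac12]$. Convolve the indicator of the $\frac12$-neighborhood of $V_\sigma$ with $\prod_{v\in A_\sigma}\epsilon((y,v))$, normalized to have integral $1$. The result $\tilde\rho_\sigma$ equals $1$ on $V_\sigma$ and is supported in $W_\sigma$. Its derivatives in the coordinates of $\sigma$ are bounded independently of $\sigma$. Put $\rho_\sigma=\tilde\rho_\sigma/\sum_{\sigma'}\tilde\rho_{\sigma'}$; the denominator is at least $1$ on $\Pi$. \qed

From now on the coefficient system is $R_0$-deep. By the lemma, the interior $\Pi^\circ$ is defined by the strict inequalities $u_v>0$, and $f=\sum x_v$ is holomorphic, with moderate derivatives, on
\[ U=\{t\in T\mid |x_v|<1\text{ for all }v\in A\}. \]
The actions of $\Gamma$ on $\Pi^\circ$ and $U$ are effective. They are properly discontinuous, since the $W_\sigma$ are locally finite and the stabilizers $\Gamma_\sigma$ are finite.

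\section{Morrison-Plesser fans}

We construct the fans of \cite[Section 4]{K} directly, without Gale duality. Fix $k\in\ZZ^A_{\geq0}$. Let $M_k$ be the lattice generated by $M$ and by symbols $v^{(0)},\ldots,v^{(k_v)}$, $v\in A$, subject to $\sum_jv^{(j)}=v$. A set of the vectors $v^{(j)}$ spans a cone of $\Sigma_k$ if the $v$ for which it contains all of $v^{(0)},\ldots,v^{(k_v)}$ form a set $A_\delta$, $\delta\in\Sigma$. Every point of $M_{k,\RR}$ is uniquely of the form
\[ l+\sum c_{vj}v^{(j)},\qquad l\in M_\RR,\quad \min_jc_{vj}=0\text{ for all }v. \]
It follows that $\Sigma_k$ is a simplicial fan with support $\{l\in C\}$. A maximal cone lying over $\sigma$ has volume $\Vol(\sigma)$.

Let $D_{vj}$ be the toric divisor of the ray through $v^{(j)}$, divided by the lattice length of $v^{(j)}$. It is zero if $k_v=0$ and $v$ is not a generator. The linear functions on $M_k$ give the relations $D_{vj}\sim D_{v0}$ and $\sum_w(\nu,w)D_{w0}\sim0$. Write $\chi_v$ for the class of $D_{v0}$.

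For $\delta\in\Sigma$ consider the cycle $Z_\delta=\prod_{v\in A_\delta}\prod_jD_{vj}$. If $\delta$ is interior, the cones of $\Sigma_k$ containing all $v^{(j)}$, $v\in A_\delta$, are finite in number and cover a neighborhood of $\sum_{v\in A_\delta}v$. Hence $Z_\delta$ is supported on a complete toric variety.

For $m\in\ZZ^A$ let $S(m)=\{v\mid m_v>0\}$. Call $m$ {\em proper} if $S(m)$ is not the set of generators of a cone contained in $\partial C$. Then $m+1_w$ is proper too. If $\mu(m)\in C^\circ$, then $\mu(m^+)\in C^\circ$, so $m$ is proper. For a proper $m\geq-k$ with $S(m)=A_\delta$ define
\[ \langle x^m\rangle=\int_{\Sigma_k}\chi^{m+k}:=\int_{Z_\delta}\prod_{m_v>0}\chi_v^{m_v-1}\prod_{m_v\leq0}\chi_v^{m_v+k_v}. \]
For other proper $m$ put $\langle x^m\rangle=0$. These numbers vanish unless $\deg m=n$.

\begin{lemma}\label{lem-unique}
The numbers $\langle x^m\rangle$ do not depend on $k$. They form the only function on proper $m$ of degree $n$ such that:
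\begin{enumerate}
\item[(a)] $\langle x^m\rangle=0$ unless $S(m)$ is the set of generators of a cone;
\item[(b)] $\sum_w(\nu,w)\langle x^mx_w\rangle=0$ for $\nu\in N$ and $m$ proper of degree $n-1$;
\item[(c)] $\langle\prod_{v\in A_\sigma}x_v\rangle=1/\Vol(\sigma)$.
\end{enumerate}
\end{lemma}

{\bf Proof.} The sum in (b) is finite by (a). Fix $k$ and consider only $m\geq-k$. Properties (a) and (c) are clear. Passing from $m$ to $m+1_w$ multiplies the integrand on $Z_\delta$ by $\chi_w$; when $m_w=0$ this uses $\chi_w^{k_w+1}\sim\prod_jD_{wj}$. So (b) follows from the linear relations.

We prove uniqueness on the set $m\geq-k$ by induction on $\sum_v\max(m_v-1,0)$. This also gives independence of $k$. By (a) we may assume $S(m)\subset A_\sigma$. If all $m_v\leq1$, then $\deg m=n$ forces $m=1_{A_\sigma}$, and (c) applies. If $m_v\geq2$, then $m-1_v$ is proper, and (b) gives
\[ \langle x^m\rangle=-\sum_{w\notin A_\sigma}(v_\sigma^*,w)\,\langle x^mx_w/x_v\rangle. \]
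Here $m_w\leq0$, so the induction hypothesis applies to each term. \qed

For $\beta\in\cR$ let $\Sigma_\beta=\Sigma_{\beta^+}$ and $\Phi_\beta=\chi^{\beta^-}$. If $p\geq0$ and $\mu(p)\in C^\circ$, then
\begin{equation}\label{eq-MP}
\langle x^{p-\beta}\rangle=\int_{\Sigma_\beta}\chi^p\,\Phi_\beta .
\end{equation}
This vanishes unless $\{v\mid\beta_v<0\}$ is the set of generators of a cone, in which case we call $\beta$ {\em effective}. For the cone over a polytope, the Jeffrey-Kirwan residues of \cite[Section 1]{K} satisfy (a), (b) and (c). So (\ref{eq-MP}) agrees with the numbers defined there.

\section{Residues}

Let $\cI$ be the space of series $F=\sum_{l\in C^\circ\cap M}F_lt^l$ with
\[ \|F\|=\sum_l|F_l|\sup_U|t^l|<\infty, \]
and let $\Theta(F)=\sum_{\gamma\in\Gamma}\gamma\cdot F$ be the Poincar\'e series of $F$. The space $\Theta(\cI)$ takes the place of the dualizing module of the semigroup ring.

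\begin{lemma}\label{lem-int}
For $F\in\cI$ the series $\Theta(F)$ converges locally uniformly on $U$. If $\Xi\geq0$ is a moderate $\Gamma$-invariant measurable function, then $\int_U|F|\,\Xi\,dy\,d\vartheta\leq c\|F\|$, with $c$ independent of $F$.
\end{lemma}

{\bf Proof.} The functions $E_l=|t^l|/\sup_U|t^l|$ are permuted by $\Gamma$, and $E_l\leq e^{-\epsilon|l|}$ at distance $\epsilon$ from $\partial\Pi$. The stabilizer of $l\in C^\circ$ permutes the finite star of an interior cone, so its order is bounded. This proves the first claim.

Let $\delta$ be the smallest cone containing $l$. Subtracting generators of $\delta$, we reach a point $l_0$ with all coordinates in $(0,1]$, and $E_l\leq E_{l_0}$. There are finitely many such $l_0$ modulo $\Gamma$, and each $E_{l_0}\Xi$ is integrable by (\ref{eq-decay}). \qed

A {\em collar} is a set $\{t\in U\mid\max|x_v|>c\}$ with $c<1$. A smooth vector field $\xi=\sum\xi_j\,\partial/\partial z_j$ on $U$ is {\em admissible} if it is $\Gamma$-invariant, the $\xi_j$ and all their derivatives are moderate, and $\xi f=1$ on a collar. For $g=\Theta(F)$ we define
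\begin{equation}\label{eq-res}
\Res_f(g)=\frac{n!}{\pi^n}\int_{U/\Gamma}g\,\det\Big(\frac{\partial\xi_j}{\partial\bar z_k}\Big)\,dy\,d\vartheta .
\end{equation}
The determinant is $\Gamma$-invariant. By Lemma~\ref{lem-int} the integral converges, and it unfolds to the corresponding integral of $F$ over $U$.

Suppose that $\Gamma$ acts freely and that $\xi f=1$ outside small balls around finitely many critical points of $f$ in $U/\Gamma$. Then (\ref{eq-res}) is the Bochner-Martinelli formula for the sum of the Grothendieck residues of $g\,dz/(\partial_1f\cdots\partial_nf)$. In general it also includes a contribution from infinity. We compare it with the toric residue of Cox in Section~\ref{sec-theta}.

\begin{lemma}\label{lem-adm}
Admissible fields exist, and $\Res_f$ does not depend on the choice of one.
\end{lemma}

{\bf Proof.} Given two admissible fields, let $\xi^r$, $0\leq r\leq1$, be the segment joining them. For $l\in C^\circ\cap M$ the form $t^ldz_1\cdots dz_n\,d\xi^r_1\cdots d\xi^r_n$ on $U\times[0,1]$ is closed. It vanishes on a collar, where $\sum\partial_jf\,d\xi_j^r\equiv0$ modulo the $dz_k$. By (\ref{eq-decay}) it extends by zero to a rapidly decreasing form on $T\times[0,1]$. Stokes' theorem gives independence for $F=t^l$, and Lemma~\ref{lem-int} gives it for all $F$.

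For existence, fix a smooth function $\kappa$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Define functions of $y$ by
\[ \kappa_v=\kappa(|x_v|),\qquad \psi_v=\frac{\kappa_v}{\sum_w\kappa_w+\prod_w(1-\kappa_w)},\qquad\psi=\sum_v\psi_v. \]
The denominator is at least $1$, and $\psi=1$ where $\max|x_v|\geq\frac34$. On $W_\sigma$ only the $\psi_v$ with $v\in A_\sigma$ can be nonzero. For a pair $i=(\sigma,v)$ with $v\in A_\sigma$ put
\[ \rho_i=\rho_\sigma\psi_v,\qquad\nu_i=v_\sigma^*,\qquad f_i=\partial_{\nu_i}f=x_v+\sum_{w\notin A_\sigma}(\nu_i,w)x_w. \]
On the support of $\rho_i$ we have $|x_v|\geq\frac12$, while the absolute values of the other terms of $f_i$ add up to at most $\frac14$. So the field
\begin{equation}\label{eq-xi}
\xi=\sum_i\frac{\rho_i}{f_i}\,\partial_{\nu_i}
\end{equation}
is smooth, and $\xi f=\sum\rho_i=\psi$. It is admissible by Lemma~\ref{lem-cover}. \qed

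\section{The residue mirror theorem}\label{sec-main}

We compute the residue with the field (\ref{eq-xi}). Expand
\[ \frac1{f_i}=\sum_{j\geq0}x_v^{-j-1}\Big(-\sum_{w\notin A_\sigma}(\nu_i,w)x_w\Big)^j. \]
On the support of $\rho_i$, the absolute values of all the terms add up to at most $4$.

Now regard the $x_v$ in these series as independent variables, while the $\rho_i$ remain functions of $y$. Given a point of $\Pi^\circ$, let $S$ be the set of $v$ with $u_v\leq\log2$ there. Near this point only pairs $(\sigma,v)$ with $v\in S\subset A_\sigma$ occur. The corresponding series, and the $\partial_jf$, all lie in the ring
\[ \cO_S=\CC[x_v^{\pm1}\mid v\in S][[x_w\mid w\notin S]]. \]
So we may multiply them, and the identity $\sum_j\partial_jf\cdot\xi_j=\psi$ holds formally. Let $d$ be the differential in $y$, and define $n$-forms $\omega_m$ on $\Pi^\circ$ by
\begin{equation}\label{eq-omega}
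\begin{aligned}
\omega=d\xi_1\cdots d\xi_n&=\sum_{\{i_1,\ldots,i_n\}}\det(\nu_{i_1},\ldots,\nu_{i_n})\frac{d\rho_{i_1}\cdots d\rho_{i_n}}{f_{i_1}\cdots f_{i_n}}\\
&=\sum_{\deg m=n}\omega_m\,x^{-m}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-key}
If $m$ is proper, then $\omega_m$ has compact support in $\Pi^\circ$, and $n!\int_{\Pi^\circ}\omega_m=\langle x^m\rangle$.
\end{lemma}

{\bf Proof.} We check the conditions of Lemma~\ref{lem-unique}. In $\cO_S$ only the variables in $S$ have negative exponents. Hence the coefficient of $x^{-m}$ in any product of the $d\xi_j$ is supported in
\[ K_m=\{y\in\Pi\mid u_v(y)\leq\log2\text{ for all }v\in S(m)\}. \]
By Lemma~\ref{lem-cover}(i), this set is empty unless $S(m)\subset A_\sigma$ for some $\sigma$. This gives (a). If $S(m)$ generates an interior cone, then $K_m$ is compact, by (\ref{eq-decay}) for $l=\sum_{v\in S(m)}v$.

From $\sum_j\partial_jf\,d\xi_j=d\psi$ we get
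\begin{equation}\label{eq-exact}
\partial_jf\cdot\omega=\pm\,d\Big((\psi-1)\prod_{k\neq j}d\xi_k\Big).
\end{equation}
On the collar where $\psi=1$ this shows that $\omega=\sum_j\xi_j\,\partial_jf\cdot\omega=0$. Thus $\omega_m$ has compact support in $\Pi^\circ$. Now take the coefficient of $x^{-m}$ in (\ref{eq-exact}), for $m$ proper of degree $n-1$. On the left we get $\sum_ww_j\,\omega_{m+1_w}$, where $w_j$ is the $j$th coordinate of $w$. On the right we get the differential of a form with compact support in $\Pi^\circ$. This gives (b).

For (c) let $m=1_{A_\sigma}$. By Lemma~\ref{lem-cover}(i) and (iii), the functions $r_v=2e^{-u_v}-1$, $v\in A_\sigma$, identify $K_m$ with $[0,1]^n$, and $\rho_\sigma=1$ there. So
\[ \int\omega_m=\frac1{\Vol(\sigma)}\int_{[0,1]^n}\det\Big(\frac{\partial\psi_v}{\partial r_w}\Big)dr. \]
The map $(\psi_v)$ sends the face $r_v=0$ into the hyperplane $\psi_v=0$, and every face $r_v=1$ into the hyperplane $\sum\psi_v=1$. By Stokes' theorem for a linear homotopy, all maps with these properties give the same integral. For the map with components $r_j\prod_{k<j}(1-r_k)$ the integral is $1/n!$. \qed

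\begin{theorem}\label{thm-main}
Let $(\Sigma,A,\Gamma)$ be a toroidal datum with an $R_0$-deep coefficient system. For $F=\sum F_lt^l\in\cI$,
\[ \Res_f\Theta(F)=\sum_lF_l\sum_{\mu(m)=l}\langle x^m\rangle\,a^{-m}, \]
and the double series converges absolutely. In particular, if $p\in\ZZ^A_{\geq0}$ and $\mu(p)\in C^\circ$, then
\[ \Res_f\Big(\sum_{\gamma\in\Gamma}x^{\gamma p}\Big)=\sum_{\beta\ \mathrm{effective}}a^\beta\int_{\Sigma_\beta}\chi^p\,\Phi_\beta. \]
\end{theorem}

{\bf Proof.} The $f_i$ are holomorphic, and $\partial/\partial\bar z_j$ acts on functions of $y$ as $\frac12\partial/\partial y_j$. Hence
\[ \Res_f\Theta(F)=\frac{n!}{(2\pi)^n}\int_UF\sum_mx^{-m}\,\omega_m\,d\vartheta. \]
By (\ref{eq-omega}) and Lemma~\ref{lem-cover}(ii), the $\Gamma$-invariant function $\sum_m|x^{-m}|\,|\omega_m/dy|$ is moderate. By Lemma~\ref{lem-int} we may integrate term by term. The average of $t^lx^{-m}$ over $\vartheta$ is $a^{-m}$ if $\mu(m)=l$, and zero otherwise. In the first case $m$ is proper, so Lemma~\ref{lem-key} applies. For the second formula write $m=p-\beta$ and use (\ref{eq-MP}). \qed

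\begin{corollary}\label{cor-jac}
For $l\in C^\circ\cap M$ and $\nu\in N_\CC$ we have $t^l\partial_\nu f\in\cI$ and $\Res_f\Theta(t^l\partial_\nu f)=0$.
\end{corollary}

{\bf Proof.} The supremum of a monomial is its absolute value over some $y_\sigma$. So the norm is at most $\sum_\sigma e^{(y_\sigma,l)}\sum_w|(\nu,w)|e^{-d_\sigma(w)}$, which is finite by (\ref{eq-decay}) and Lemma~\ref{lem-cover}. The residue equals $\sum_{\mu(m)=l}a^{-m}\sum_w(\nu,w)\langle x^mx_w\rangle$, which vanishes by (b). \qed

We turn to the Hessian $H_f=\det(\partial_j\partial_kf)$. By the Cauchy-Binet formula,
\[ H_f=\sum_JV(J)^2x^J, \]
where $J\subset A$ runs over the bases of $M_\RR$, $V(J)=|\det J|$, and we write $J$ for $1_J$. The next result extends the computation of the Hessian in \cite{Bo} and \cite[Lemma 3.2]{K}.

\begin{theorem}\label{thm-hess}
The Hessian lies in $\Theta(\cI)$, and
\[ \Res_fH_f=\sum_{\sigma\bmod\Gamma}\frac{\Vol(\sigma)}{|\Gamma_\sigma|}. \]
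\end{theorem}

{\bf Proof.} Choose representatives $J$ modulo $\Gamma$ so that $\mu(J)$ lies in one of finitely many cones $\sigma$. Then
\[ V(J)^2\sup_U|x^J|\leq B^2\prod_{w\in J}\|w\|_\sigma^2\,e^{-d_\sigma(w)}. \]
By Lemma~\ref{lem-cover}(i), the sum of $V(J)^2x^J/|\Gamma_J|$ over these representatives lies in $\cI$. Its Poincar\'e series is $H_f$. Apply Theorem~\ref{thm-main} and group the pairs $(J,\beta)$ by the orbit of $\beta$. Viewing $n$-forms as densities, we get
\[ \Res_fH_f=\sum_{\beta\bmod\Gamma}a^\beta\,n!\int_{\Pi^\circ/\Gamma_\beta}\Psi_\beta,\qquad\Psi_\beta=\sum_JV(J)^2\omega_{J-\beta}. \]
By (a) and (c), the term $\beta=0$ is the required sum. We show that the other terms vanish.

Fix $\beta\neq0$. If $K_{J-\beta}$ is nonempty, then $S(J-\beta)\subset A_\sigma$ for some $\sigma$. In that case $J\subset A_\sigma\cup\operatorname{supp}\beta$, the entries of $\beta$ outside $A_\sigma$ are nonnegative, and
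\[ h(\beta):=\sum_w\beta_wh_w=\sum_{w\notin A_\sigma}\beta_w\,d_\sigma(w)>0. \]
So we may assume $h(\beta)>0$. This number equals $-\log|a^\beta|$ and is constant on the orbit of $\beta$. For a given $\sigma$, only finitely many pairs $(J,\beta')$ with $h(\beta')=h(\beta)$ satisfy the conditions above. Hence the $J$ with $K_{J-\beta}\neq\emptyset$ form finitely many $\Gamma_\beta$-orbits.

Adjoin closed anticommuting symbols $dz_0,\ldots,dz_n$, and extend $d$ to our formal series by
\[ dx_v=x_v\Big(h_v\,dz_0+\sum_{j=1}^nv_j\,dz_j\Big). \]
Since $h\circ\gamma-h$ is linear, $\gamma$ acts linearly on these symbols, compatibly with $d$ and with determinant $\det\gamma$. The form
\[ \Omega=d(\partial_1f)\cdots d(\partial_nf)\,d\xi_1\cdots d\xi_n \]
is closed and $\Gamma$-invariant. On the collar we have $\sum_j(\partial_jf\,d\xi_j+\xi_j\,d(\partial_jf))=0$. So there $\partial_jf\cdot\Omega=0$ for all $j$, and hence $\Omega=0$. The coefficient $\Omega_\beta$ of $x^\beta$ is supported in the union of the $K_{J-\beta}$. Its support is therefore compact in $\Pi^\circ/\Gamma_\beta$.

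Because $\mu(\beta)=0$, the equation $d\Omega=0$ gives $h(\beta)\,dz_0\,\Omega_\beta+d\Omega_\beta=0$. The coefficient of $dz_1\cdots dz_n$ in $\Omega_\beta$ is $\Psi_\beta$. If $\Upsilon$ is the coefficient of $dz_0\cdots dz_n$, we obtain
\[ h(\beta)\,\Psi_\beta=\pm\,d\Upsilon. \]
The $(n-1)$-form $\Upsilon$ transforms under $\Gamma_\beta$ by the orientation character $\det\gamma$. Stokes' theorem on $\Pi^\circ/\Gamma_\beta$ now shows that the integral of $\Psi_\beta$ is zero. \qed

\section{Hypersurfaces in semiabelian varieties}\label{sec-theta}

Let $M=\overline M\times\ZZ$ with $\overline M\simeq\ZZ^d$, $d\geq1$. Let $\Lambda\subset\overline M$ be a sublattice of any rank, and let $\Delta\subset\overline M_\RR$ be the preimage of a full-dimensional lattice polytope $\Delta_0\subset\overline M_\RR/\Lambda_\RR$. A locally finite $\Lambda$-periodic lattice triangulation $\cT$ of $\Delta$ defines a toroidal datum. The fan consists of the cones over $\cT\times\{1\}$, the set $A$ is $(\Delta\cap\overline M)\times\{1\}$, and $\Gamma=\Lambda$ acts by $(u,k)\mapsto(u+k\lambda,k)$.

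We recall the geometry attached to a deep coefficient system \cite{Mu,Al}. The group $\Lambda$ acts on $\overline T=\Hom(\overline M,\CC^*)$ by translations. The function $\lambda\mapsto h_{u+\lambda}$ is a quadratic polynomial, whose quadratic part is positive definite by Lemma~\ref{lem-linear}. So $\overline T/\Lambda$ is a semiabelian variety. A smooth projective refinement of the normal fan of $\Delta_0$ gives a smooth projective compactification $X$, with boundary $D$ and with $\Omega^1_X(\log D)$ trivial.

The variety $X$ carries a nef and big line bundle $\cL$. For $k\geq1$, the sections of $\cL^k$ are the invariant Laurent series with exponents of degree $k$ in $C$, and the sections of $K_X\otimes\cL^k$ are those with exponents in $C^\circ$. Thus $f$ is a section of $\cL$. Its differential $df$ on $T$ is a section of the logarithmic jet bundle
\[ 0\to\Omega^1_X(\log D)\otimes\cL\to\cJ\to\cL\to0,\qquad\det\cJ=\cL^{d+1}. \]
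We call $df\wedge H^0(K_X\otimes\bigwedge^d\cJ)$ the {\em Jacobian subspace} of $H^0(K_X\otimes\cL^{d+1})$.

\begin{theorem}\label{thm-semi}
There is a unique linear function on $H^0(K_X\otimes\cL^{d+1})$ that vanishes on the Jacobian subspace and takes $H_f$ to the normalized volume of $\Delta/\Lambda$. It equals $\Res_f$, so it is given by the series of Theorem~\ref{thm-main}.
\end{theorem}

{\bf Proof.} First, $df$ has no zeros on $X$. Indeed, rescale a point of $T$ in the last coordinate so that $\max|x_w|=1$, attained at $v$. By Lemma~\ref{lem-cover}(i), $|f_i|\geq\frac34\max|x_w|$ for some $i=(\sigma,v)$. Near a point of the toric covering space of $X$ only finitely many $v$, hence finitely many $i$, occur. So the inequality extends to the boundary, where the sections $x_w$ have no common zero.

The Koszul complex of $df$ is therefore a resolution of $K_X$ by the bundles $K_X\otimes\bigwedge^k\cJ$, $1\leq k\leq d+1$. These are iterated extensions of $K_X\otimes\cL^k$, so they are acyclic by the Kawamata-Viehweg theorem. Hence the quotient by the Jacobian subspace is $H^d(K_X)=\CC$.

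The sections of $K_X\otimes\bigwedge^d\cJ$ are the invariant vector fields on $T$ with exponents of degree $d$ in $C^\circ$. They are spanned by the Poincar\'e series of the fields $t^l\partial_\nu$. So the Jacobian subspace is spanned by the $\Theta(t^l\partial_\nu f)$. Now apply Corollary~\ref{cor-jac} and Theorem~\ref{thm-hess}. \qed

For $\Lambda=0$ these two properties define the toric residue \cite{C}, normalized as in \cite{K}. Thus Theorem~\ref{thm-main} contains Theorems 3.3 and 4.1 of \cite{K}.

At the other extreme take $\Lambda=\overline M=\ZZ^d$. Write $\be(s)=e^{2\pi\sqrt{-1}s}$, and let $a_u=\be(\frac12u^T\tau u)$ with $\tau$ in the Siegel upper half space. Then $f$ is the theta function
\[ \theta(\tau,z)=\sum_u\be(\tfrac12u^T\tau u+u^Tz), \]
where for the rest of this section $z\in\CC^d$ is the usual coordinate on the abelian variety. The triangulation $\cT$ is the Delaunay triangulation of $\operatorname{Im}\tau$. For $\zeta=(\zeta_0,\ldots,\zeta_d)\in(\CC^d)^{d+1}$ with $\sum\zeta_j=0$, collect all the Morrison-Plesser numbers of $\cT$ in the series
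\[ \phi_d(\tau,\zeta)=\sum_{u_1,\ldots,u_d\in\ZZ^d}\ \sum_\beta a^\beta\,\be\Big(\sum_{j=1}^du_j^T\zeta_j\Big)\int_{\Sigma_\beta}\chi_0\chi_{u_1}\cdots\chi_{u_d}\Phi_\beta. \]

\begin{theorem}\label{thm-jacobi}
The series $\phi_d$ converges for deep $\tau$. It extends meromorphically to all $\tau$, and the extension does not depend on $\cT$. It is holomorphic wherever the theta divisor is smooth. It is a Jacobi form of weight $-2$ whose index is the root lattice $A_d$. That is, if $\gamma\in Sp(2d,\ZZ)$ has lower blocks $(c,c')$ and $L=c\tau+c'$, then
\[ \phi_d(\gamma\tau,L^{-T}\zeta)=(\det L)^{-2}\,\be\Big(\tfrac12\sum_{j=0}^d\zeta_j^TL^{-1}c\,\zeta_j\Big)\phi_d(\tau,\zeta), \]
and for integer vectors with $\sum\lambda_j=\sum\lambda_j'=0$,
\[ \phi_d(\tau,\zeta+\tau\lambda+\lambda')=\be\Big(-\sum_{j=0}^d\big(\tfrac12\lambda_j^T\tau\lambda_j+\lambda_j^T\zeta_j\big)\Big)\phi_d(\tau,\zeta). \]
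\end{theorem}

{\bf Proof.} The supremum of $|x_0x_{u_1}\cdots x_{u_d}|$ on $U$ is $O(e^{-\epsilon\sum|u_j|^2})$. So $x_0\prod_{j=1}^d\sum_u\be(u^T\zeta_j)x_u$ lies in $\cI$. Its Poincar\'e series is $\prod_{j=0}^d\theta(\tau,z+\zeta_j)$, and Theorem~\ref{thm-main} gives
\begin{equation}\label{eq-phi}
\phi_d(\tau,\zeta)=\Res_f\prod_{j=0}^d\theta(\tau,z+\zeta_j).
\end{equation}
In bases of Poincar\'e series, the Jacobian subspace is the image of a matrix holomorphic in $\tau$. By Theorem~\ref{thm-semi} and Cramer's rule, $\Res_f$ extends meromorphically, independently of $\cT$.

If the theta divisor $Y$ is smooth, then $df$ has no zeros, and the Jacobian subspace has codimension one as before. For holomorphy we need that it does not contain $H_f$. Up to a constant, $H_f|_Y$ is the determinant of the matrix of second derivatives of $\theta$ bordered by the gradient. This function was studied by de Jong \cite{dJ}. For $d\geq2$ it is the Jacobian of the finite Gauss map $Y\to\mathbb P^{d-1}$, whose relative canonical bundle is $\cL^{d+1}|_Y$. The trace $H^0(\cL^{d+1}|_Y)\to\CC$ of this map takes the Jacobian to the degree. It kills $\partial_j\theta\cdot H^0(\cL^d|_Y)$, because $H^0(\cO(-1))=0$, so it kills the Jacobian subspace. For $d=1$ the Jacobian subspace vanishes at the point $Y$, and $H_f$ does not.

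The second transformation law follows from (\ref{eq-phi}) and the quasi-periodicity of $\theta$. For the first we use the classical formula
\[ \theta(\gamma\tau,L^{-T}z)=E(z)\,\theta(\tau,z+z_\gamma), \]
where $z_\gamma$ is a half period and $E(z)=\be(\frac12z^TL^{-1}cz+\text{an affine function})$. It identifies the two triples $(X,\cL,f)$, and hence their Jacobian subspaces. These contain all multiples of $\theta$, that is, all sections vanishing on $Y$. Row and column operations in the bordered determinant show that, on $Y$, the Hessian at $\gamma\tau$ is $(\det L)^2E^{d+1}$ times the Hessian at $\tau$. So the two normalized residues differ by the factor $(\det L)^{-2}$. Finally,
\[ \prod_jE(z+\zeta_j)=E(z)^{d+1}\,\be\Big(\tfrac12\sum_j\zeta_j^TL^{-1}c\,\zeta_j\Big). \qed \]

For $d=1$ put $q=\be(\tau)$ and $r=\be(\zeta_1)$. Evaluating (\ref{eq-phi}) at the zero of $\theta$ gives the standard weak Jacobi form of weight $-2$ and index $1$:
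\begin{align*}
\phi_1&=(r-2+r^{-1})\prod_{k\geq1}\frac{(1-q^kr)^2(1-q^kr^{-1})^2}{(1-q^k)^4}\\
&=(r-2+r^{-1})+(-2r^2+8r-12+8r^{-1}-2r^{-2})\,q+\cdots.
\end{align*}
For instance, the coefficient $8$ is $\langle x_0^3/x_{-1}\rangle+\langle x_1^3/x_2\rangle$, and the recursion in Lemma~\ref{lem-unique} gives $4$ for each summand.

The directions in which $\tau$ varies correspond to the divisor classes $\chi(Q)=\sum_uQ(u)\chi_u$, where $Q$ is a quadratic form. These classes are not compactly supported, but the quantum parts of their Yukawa couplings are still defined:
\[ \mathcal Y(Q_0,\ldots,Q_d)=\sum_{0\neq\beta\bmod\Lambda}a^\beta\int_{\Sigma_\beta}\chi(Q_0)\cdots\chi(Q_d)\,\Phi_\beta. \]
Each integral is a finite sum. Indeed, $\beta$ has a negative entry at some $v$, and by (a) only points in the support of $\beta$ or in the star of $v$ contribute.

\begin{corollary}
The term of degree $2d+2$ in the Taylor expansion of $\phi_d$ at $\zeta=0$ is
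\[ (-2\pi^2)^{d+1}\,\mathcal Y\big((u^T\zeta_0)^2,\ldots,(u^T\zeta_d)^2\big) \]
plus a polynomial independent of $\tau$. Every series $\mathcal Y(Q_0,\ldots,Q_d)$ extends meromorphically to the Siegel half space, and it changes only by a constant when $\cT$ is changed.
\end{corollary}

{\bf Proof.} The series $\phi_d$ is a sum over tuples $(u_0,\ldots,u_d,\beta)$ modulo translation, with weight $\prod_{j=0}^d\be(u_j^T\zeta_j)$. The part with $\beta=0$ does not depend on $\tau$. For $\beta\neq0$, fix $\beta$ in its orbit and sum over all the $u_j$. By (b), a term of degree at most one in some $u_j$ contributes zero. In degree $2d+2$ only the product of the quadratic terms remains, which proves the first claim.

Any $d+1$ general vectors in $\CC^d$ can be rescaled by nonzero constants so that their sum is zero. So the tuples of squares above span the whole tensor power of the space of quadratic forms, and the second claim follows by multilinearity. \qed

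\section{Complete intersections}

Let $(\overline\Sigma,\overline A,\Gamma)$ be any toroidal datum in a lattice $\overline M$, with support $\overline C$. Let $L_1,\ldots,L_r$ be convex conewise linear functions, integral on $\overline A$, such that each $L_j\circ\gamma-L_j$ is an integral linear function. We also write $L_j$ for the nef class $\sum_vL_j(v)\chi_v$, and we put $L_j\cdot\beta=\sum_vL_j(v)\beta_v$. By convexity this number is nonnegative for effective $\beta$.

As in \cite{BM2,K} we use the Cayley trick. Let $M=\overline M\times\ZZ^r$ and $L=(L_1,\ldots,L_r)$. Let $A$ consist of the vectors $(v,L(v))$, $v\in\overline A$, and the basis vectors $e_1,\ldots,e_r$ of $\ZZ^r$. The cones of $\Sigma$ are spanned by the lift of a cone of $\overline\Sigma$ and a subset of the $e_j$. The group acts by
\[ \gamma(u,s)=(\gamma u,\ s+(L\circ\gamma-L)(u)). \]
The support $\{(u,s)\mid u\in\overline C,\ s\geq L(u)\}$ is convex, so this is again a toroidal datum. If $\overline\Sigma$ is infinite, then each $e_j$ lies in infinitely many cones; this is one reason for allowing such rays.

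A coefficient system for $\overline\Sigma$ extends to $\Sigma$ by $a_{e_j}=1$, with the same numbers $d_\sigma(w)$. We assume that it is $R_0$-deep for $\Sigma$. The function on the mirror side is
\[ f=\sum_jt^{e_j}+\sum_{v\in\overline A}a_vt^{(v,L(v))}. \]

\begin{theorem}\label{thm-ci}
Let $p\in\ZZ^{\overline A}_{\geq0}$ be such that $\sum p_vv$ lies in the interior of $\overline C$. Then
\[ \Res_f\Theta(t^{e_1+\cdots+e_r}x^p)=\sum_\beta a^\beta\int_{\overline\Sigma_\beta}\chi^p\,\chi^{\beta^-}\prod_{j=1}^r(-L_j)^{L_j\cdot\beta}, \]
where $\beta$ runs over the effective relations of $\overline\Sigma$.
\end{theorem}

{\bf Proof.} The exponent of $t^{e_1+\cdots+e_r}x^p$ lies in $C^\circ$. A relation $\beta$ in $\overline A$ lifts uniquely to a relation in $A$, with entry $-L_j\cdot\beta$ at $e_j$. By Theorem~\ref{thm-main}, the term of $\beta$ is
\[ a^\beta\Big\langle x^{p-\beta}\prod_jx_{e_j}^{1+L_j\cdot\beta}\Big\rangle. \]
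It vanishes unless $\beta$ is effective, and then all $L_j\cdot\beta\geq0$. By (b) for the last $r$ coordinates, we may replace all factors $x_{e_j}$ but one by $-\sum_vL_j(v)x_v$. Finally, the function $m\mapsto\langle x^mx_{e_1}\cdots x_{e_r}\rangle$ satisfies (a), (b) and (c) for $\overline\Sigma$. By Lemma~\ref{lem-unique} it is the bracket of $\overline\Sigma$. \qed

When $\Gamma$ is trivial, $\overline\Sigma$ comes from a reflexive polytope and the $L_j$ form a nef-partition, this is the conjecture of \cite{BM2} as proved in \cite[Theorem 6.1]{K}.

\section{Higher residues}

In the Calabi-Yau case the residue sees only polynomials of degree $n$. Higher degrees are seen by K.~Saito's higher residue pairing, which we define by adapting the smooth model of Li, Li and Saito \cite{LLS}.

Let $\cS$ be the space of smooth forms on $U$ that decay, with all their derivatives, faster than any power of $|y|$. The differential $\bd=\bar\partial+\hbar\partial+df\wedge$ acts on $\cS[[\hbar]]$. Let $F\in\cI$ be a Laurent polynomial and $G$ a moderate holomorphic function on $U$. Choose an $n$-form
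\[ \alpha\in F\,dz_1\cdots dz_n+\bd\,\cS[[\hbar]] \]
that vanishes on a collar. Write its $(0,n)$-component as $\alpha_0\,d\bar z_1\cdots d\bar z_n$, and put
\[ \cK(F,G)=(-\pi)^{-n}\int_UG\,\alpha_0\,dy\,d\vartheta\ \in\CC[[\hbar]]. \]

The operators $\nabla_\nu=\hbar\partial_\nu+\partial_\nu f$ commute. The operator $\nabla_i=\nabla_{\nu_i}$ is invertible, as a power series in $\hbar$, near the support of $\rho_i$. Let $\hat\omega$ be obtained from the first line of (\ref{eq-omega}) by replacing each $1/f_i$ with $\nabla_i^{-1}$. These operators act on holomorphic functions only, not on the $\rho_i$.

\begin{lemma}\label{lem-K}
A form $\alpha$ exists, and for every choice of it
\[ \cK(F,G)=\frac{n!}{(2\pi)^n}\int_UG\,(\hat\omega F)\,d\vartheta. \]
\end{lemma}

{\bf Proof.} The difference of two choices is $\bd e$, where $\bd e$ vanishes on a collar. Let $\iota$ be contraction with an admissible field, and let $E=1-(\bd\iota+\iota\bd)$. On a collar, $E$ is the sum of an operator of bidegree $(-1,1)$ and $\hbar$ times an operator of bidegree $(0,0)$. So $E^k$ is divisible by $\hbar^{k-n}$ there. The form
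\[ e'=E^ke+\iota(1+E+\cdots+E^{k-1})\bd e \]
satisfies $\bd e'=\bd e$ and vanishes on a collar modulo $\hbar^{k-n}$. The $(0,n)$-component of $\bd e'$ is $\bar\partial$ of the $(0,n-1)$-component of $e'$. By Stokes' theorem its integral against $G$ is zero modulo $\hbar^{k-n}$. As $k$ is arbitrary, $\cK$ does not depend on $\alpha$.

To construct $\alpha$, consider locally finite sums of tensor products of a smooth form in $y$ with a holomorphic form defined over a neighborhood of its support. Give them the differential $\bd'=d_y+\hbar\partial+df\wedge$. The substitution $dy_j\mapsto\frac12(d\bar z_j+\hbar\,dz_j)$ carries $\bd'$ to $\bd$. For $\hat\iota=\sum_i\rho_i\,\iota_{\nu_i}\nabla_i^{-1}$ we have
\[ \hat E:=1-(\bd'\hat\iota+\hat\iota\,\bd')=1-\psi-\sum_id\rho_i\wedge\iota_{\nu_i}\nabla_i^{-1}. \]
Let $\alpha$ be the image of $\hat E^n(F\,dz_1\cdots dz_n)$. It lies in $F\,dz_1\cdots dz_n+\bd\,\cS[[\hbar]]$ by Lemma~\ref{lem-cover} and (\ref{eq-decay}).

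The part of $\hat E^n(F\,dz_1\cdots dz_n)$ of degree $n$ in $y$ is $(-1)^nn!\,\hat\omega F$. Only this part contributes to $\alpha_0$, and only this part survives where $\psi=1$. There it vanishes by the argument following (\ref{eq-exact}), with the commuting operators $\nabla_\nu$ in place of the functions $\partial_\nu f$. \qed

The pairing is $\Gamma$-invariant. So for invariant $G$ it depends only on $\Theta(F)$, and it is a pairing on $U/\Gamma$. For a monomial $G$ with exponent in $C$, its value at $\hbar=0$ is $\Res_f\Theta(FG)$.

On the other side, rotation of the source of a quasimap gives an action of $\CC^*$ on the toric variety of $\Sigma_\beta$, as in Givental's work \cite{Gi}. It is the subgroup of the torus for which $D_{vj}$ has equivariant class $\chi_v-j\hbar$ and $\sum_w(\nu,w)\chi_w=0$. The equivariant Morrison-Plesser class is
\[ \Phi_\beta^\hbar=\prod_v\ \prod_{0\leq j<\beta_v^-}(\chi_v+j\hbar). \]
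For $p,p'\in\ZZ^A_{\geq0}$ with $\mu(p)\in C^\circ$ put
\[ I_\beta(\chi)=\Phi_\beta^\hbar\prod_v\ \prod_{0\leq j<p_v}(\chi_v-j\hbar)\prod_{0\leq j<p'_v}(\chi_v-(\beta_v-j)\hbar). \]
For $v\in S(p+p'-\beta)$ this polynomial is divisible by $\prod_{j=0}^{\beta_v^+}(\chi_v-j\hbar)$. So, as in Section~2, its equivariant integral is defined as an integral over the complete cycle $Z_\delta$ with $A_\delta=S(p+p'-\beta)$. It is zero if there is no such cone.

\begin{theorem}\label{thm-higher}
With this notation,
\[ \cK(x^p,x^{p'})=\sum_{\beta\in\cR}a^\beta\int^{\CC^*}_{\Sigma_\beta}I_\beta(\chi). \]
The series converges absolutely in each order of $\hbar$.
\end{theorem}

{\bf Proof.} In each order of $\hbar$, the function $\nabla_{i_1}^{-1}\cdots\nabla_{i_n}^{-1}x^p$ is $x^p$ times a polynomial in the $1/f_i$, the derivatives of $f$ and the coordinates of the $\nu_i$. By Lemma~\ref{lem-cover} we may expand it and integrate term by term, as in Theorem~\ref{thm-main}.

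On $\cO_S[[\hbar]]$ we have $\nabla_\nu=\sum_v(\nu,v)\hat x_v$, where $\hat x_v=x_v+\hbar x_v\,\partial/\partial x_v$. The $\hat x_v$ commute, and they are invertible for $v\in S$. For $w\notin S$, the image of $\hat x_w$ is divisible by $x_w$, and $\hat x_w$ raises the total degree in $x_w$ and $\hbar$. So any element of $\cO_S$ can be evaluated at $\hat x$, and (\ref{eq-omega}) gives
\[ \hat\omega=\sum_m\omega_m\,\hat x^{-m}. \]

In one variable define $[X]_k$, $k\in\ZZ$, by $[X]_0=1$ and $[X]_{k+1}=(X-k\hbar)[X]_k$. We expand rational functions in powers of $\hbar/X$. The map $x^k\mapsto[X]_k$ carries $\hat x$ to multiplication by $X$. The coefficient of $X^{-1}$ in $[X]_k/[X]_{b+1}$ is $1$ if $k=b$, and $0$ otherwise. Hence the coefficient of $x^b$ in $\hat x^{-m}x^p$ equals the coefficient of $X^m$ in $X[X]_p/[X]_{b+1}$. All exponents of $X$ in this expression are positive if $p>b$, and none is positive otherwise.

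Averaging over $\vartheta$ keeps the terms with $b+p'=\beta\in\cR$. The $m$ that occur then have $S(m)=S(p+p'-\beta)$, so they are proper. By Lemmas~\ref{lem-K} and~\ref{lem-key}, the term of $\beta$ is $a^\beta$ times
\[ \Big\langle\prod_v\frac{x_v[x_v]_{p_v}}{[x_v]_{\beta_v-p'_v+1}}\Big\rangle=\Big\langle\frac{I_\beta(x)}{\prod_v\prod_{j=1}^{\beta_v^+}(x_v-j\hbar)}\Big\rangle. \]

It remains to identify this with the equivariant integral. By (a) we may assume $S(p+p'-\beta)=A_\delta$. Consider the homogeneous $\CC[\hbar]$-linear function on polynomials
\[ P\mapsto\Big\langle\frac{P(x)\prod_{v\in A_\delta}x_v}{\prod_{v\notin A_\delta}\prod_{j=1}^{\beta_v^+}(x_v-j\hbar)}\Big\rangle. \]
By (a) and (b) it vanishes on the Stanley-Reisner relations and the linear relations of $Z_\delta$. So it is defined on the equivariant cohomology of $Z_\delta$, which is a free $\CC[\hbar]$-module with a basis in degrees at most $\dim Z_\delta$. Both this function and the equivariant integral vanish in degrees below $\dim Z_\delta$. They agree in degree $\dim Z_\delta$ because they agree at $\hbar=0$. Hence they are equal. \qed

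\end{document}
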